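\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}

\title[The modularity test over imaginary quadratic fields]{A short proof
of the modularity test for an elliptic curve over an imaginary quadratic
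field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curves, modularity, Faltings--Serre method}
\subjclass[2020]{Primary: 11G05; Secondary: 11F80}

\begin{abstract}
Dieulefait, Guerberoff and Pacetti gave an algorithm that decides, from
finitely many Hecke eigenvalues, whether an elliptic curve over an
imaginary quadratic field corresponds to a given automorphic form. We give
a short proof of its correctness. The criteria of Faltings--Serre and of
Livn\'e, on which it rests, are both deduced from one recurrence for the
difference of two traces. The proof also shows that several steps of the
algorithm can be deleted.
\end{abstract}

\maketitle

\section{Introduction}

Elliptic curves over imaginary quadratic fields were for a long time shown
to be modular one at a time. The standard tool is the algorithm of
Dieulefait, Guerberoff and Pacetti (\cite{DGP}). From ray class groups of
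extensions of degree at most $6$, it produces a finite set of primes at
which it is enough to compare a curve with an automorphic form. Caraiani and
Newton (\cite{CN}) have since proved modularity over infinitely many of
these fields, and the preprint \cite{OAI} announces it over all of them.
Those results provide a form, but do not say that the primes of \cite{DGP}
single it out, and we do not use them.

The proof in \cite{DGP} depends on the image of the mod $2$ representation
of the curve. For image $S_3$ it follows Serre (\cite{Ser}): it descends the
automorphic representation to $\Z_2$, applies Carayol's theorem to obtain a
cocycle, identifies the resulting semidirect product with $S_4\times C_2$,
and classifies the relevant $S_4$ and $S_3\times C_2$ extensions. The later
treatment in \cite{BPPTVY} also goes through Carayol's theorem and cocycles.
For the other images, \cite{DGP} controls the field of definition by means
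of results of Taylor and Serre, and then quotes Livn\'e's theorem
(\cite{Liv}).

In this paper all of this is replaced by Lemma \ref{key}, which is the
Cayley--Hamilton identity for the two representations, subtracted and
reduced modulo $2$. Besides the existence of the representations, we need
only class field theory, the theorems of Chebotarev and Brauer--Nesbitt, and
the triviality of Schur indices over finite fields.

Several ideas come from earlier work. The normalized difference of traces is
Serre's. The Cayley--Hamilton theorem has been used to bound the order, in
the so-called deviation group, of an element at which the two characteristic
polynomials agree (cf.\ \cite{Liv}, \cite[Proposition 9]{Gre},
\cite[Chapter 5]{Che} and \cite[Section 4]{FS}). This is the closest
precedent for Lemma \ref{key}. Our formula keeps the error term, so it holds
at every element and can be read in both directions, which makes the
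deviation group unnecessary. The count $16>8$ in Proposition \ref{even} is
adapted from Livn\'e's proof. The comparison modulo $2$ is a shortened form
of the one in \cite{DGP} (see also \cite[Section 4]{AC}).

Section 2 states the algorithm and the theorem, and Section 3 recalls the two
Galois representations. Section 4 proves the criteria for equality of traces.
Section 5 completes the proof. Section 6 gives an example showing that a
restriction on the test primes, tacit in \cite{DGP}, is necessary. All step
numbers and comments concerning \cite{DGP} refer to its arXiv version of
April 2008.

\section{Algorithm}

Fix an imaginary quadratic field $K$ of discriminant $\Delta(K)$, an elliptic
curve $\E/K$ of conductor $\n(\E)$, and a cuspidal newform $f$ of weight $2$
and level $\n(f)$ on $\GL_2(\mathbb{A}_K)$. The form has trivial central
character and eigenvalues $a_\p(f)\in\Z$. (These are the standing conventions
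of \cite{DGP}, where the determinants are taken to be equal and each
eigenvalue is even or odd.) We write $\rho_\E$ and $\rho_f$ for the $2$-adic
representations, and $L=K(\E[2])$. The residual image of $\rho_\E$ is
$\Gal(L/K)\subset\GL_2(\F_2)\simeq S_3$.

\begin{notation}
Let $S$ be the set of primes dividing
$2\,\n(\E)\n(f)\overline{\n(f)}\Delta(K)$, and let $K^S$ be the maximal
extension of $K$ unramified outside $S$. For a finite extension $F$ of $K$
inside $K^S$ and $\ell\in\{2,3\}$, put
\[
G_F=\Gal(K^S/F),\qquad X_\ell(F)=\Hom_{\mathrm{cont}}(G_F,\Z/\ell\Z).
\]
The space $X_\ell(F)$ is finite and is computed from a ray class group (see
Section \ref{proof}). All sets of primes chosen below are finite and prime to
$S$. A set $T$ of primes of $K$ \emph{detects} $\chi\in X_\ell(F)$ if
$\chi(\Frob_\q)\neq0$ for some prime $\q$ of $F$ above a prime of $T$.
\end{notation}

\subsection{Residual image $S_3$}\label{alg-s3}
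Let $K_\E$ be the quadratic extension of $K$ inside $L$. Let
$\varepsilon\in X_2(K)$ have kernel $G_{K_\E}$, and let $\psi\in X_3(K_\E)$
have kernel $G_L$.
\begin{enumerate}
\item Find a nonempty set of primes of $K$, of inertial degree $3$ in $L$,
that detects every element of $X_2(K)\setminus\langle\varepsilon\rangle$.
Check that $a_\p(f)$ is odd on this set.
\item Find a set of primes of $K$, of inertial degree $1$ or $2$ in $L$, that
detects every element of $X_3(K_\E)\setminus\langle\psi\rangle$. Check that
$a_\p(f)$ is even on this set.
\item Find a set of primes of $K$, of inertial degree $2$ or $3$ in $L$, that
detects every nonzero element of $X_2(L)$. Check that $a_\p(f)=a_\p(\E)$ on
this set.
\end{enumerate}

\subsection{Residual image trivial or $C_2$}\label{alg-even}
For a profinite group $G$, let $G^2$ be the closed subgroup generated by the
squares. Thus $G_F/G_F^2$ is the dual of $X_2(F)$.

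\begin{defi}[Livn\'e]
A subset of a finite $\F_2$-vector space $V$ is \emph{non-cubic} if every
cubic form vanishing on it vanishes at all points of $V$. For instance,
$V\setminus\{0\}$ is non-cubic.
\end{defi}

\begin{enumerate}
\item Find a set of primes of $K$ that detects every nonzero element of
$X_3(F)$, for each $F\subset K^S$ of degree at most $2$ over $K$. Check that
$a_\p(f)$ is even on this set.
\item Find a set of primes of $K$ whose Frobenius elements form a non-cubic
subset of $G_K/G_K^2$. Check that $a_\p(f)=a_\p(\E)$ on this set.
\end{enumerate}

\subsection{Residual image $C_3$}\label{alg-c3}
\begin{enumerate}
\item Perform steps (1) and (2) of \S\ref{alg-s3}, with $K_\E=K$ and
$\varepsilon=0$.
\item Perform step (2) of \S\ref{alg-even} over $L$. The trace of Frobenius
at a prime of $L$ above $\p$ is $a_\p$ if $\p$ splits, and
$a_\p^3-3N\p\,a_\p$ if $\p$ is inert.
\end{enumerate}

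\begin{thm}\label{main}
In each of the three cases the required sets of primes exist. However they
are chosen, $\rho_\E\simeq\rho_f$ if and only if all the checks succeed. When
they do, the $p$-adic representations of $\E$ and $f$ are isomorphic for
every $p$, and their Euler factors agree outside $S$. Hence $L(\E,s)=L(f,s)$
as soon as the finitely many Euler factors at $S$ agree.
\end{thm}

\begin{remark}
The steps above correspond to those of \cite{DGP} as follows.
\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{Image}&\text{Step (1)}&\text{Step (2)}&\text{Step (3)}&\text{Deleted}\\
\hline
S_3&\text{(1)--(4)}&\text{(7)--(8)}&\text{(9)--(19)}&\text{(5)--(6)}\\
1\text{ or }C_2&\text{(2)--(6)}&\text{(7)--(9), Remark 1}&&\text{(1)}\\
C_3&\text{(2)--(6)}&\text{(7)}&&\text{(1)}\\
\hline
\end{array}
\]
The deleted steps test necessary conditions, so they cannot change the
answer. The first set in \S\ref{alg-s3} is automatically nonempty, since
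square roots of $S$-units give $\dim X_2(K)\geq2$. The only entry that is
more than a change of language is (9)--(19), for which see Lemma
\ref{same}. There we read steps (14) and (18) as excluding primes that split
completely in $L$. The proof in \cite{DGP} requires this, because it uses
Frobenius elements of order $4$ or $6$, and Section \ref{example} shows that
it cannot be avoided. So Theorem \ref{main} applies to the very sets of primes
that \cite{DGP} justifies. Unlike \cite{DGP}, we allow $\E$ to have complex
multiplication.
\end{remark}

\section{The two-dimensional representations of $G_K$}

The Tate module of $\E$ gives $\rho_\E:G_K\to\GL_2(\Z_2)$. For $\p\notin S$,
the characteristic polynomial of $\rho_\E(\Frob_\p)$ is
$X^2-a_\p(\E)X+N\p$. The representations of $f$ were constructed by
Harris--Soudry--Taylor, Taylor and Berger--Harcos.

\begin{thm}[\cite{HST}, \cite{Tay}, \cite{BH}]
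For each prime $p$ there is a continuous irreducible representation
$\rho_{f,p}:\Gal(\bar\Q/K)\to\GL_2(\bar\Q_p)$ such that, for all $\p\notin S$
not dividing $p$, it is unramified at $\p$ and $\rho_{f,p}(\Frob_\p)$ has
characteristic polynomial $X^2-a_\p(f)X+N\p$.
\end{thm}

Put $\rho_f=\rho_{f,2}$. By Chebotarev's theorem, $\rho_\E$ and $\rho_f$ have
the same determinant, and their traces lie in $\Z_2$. As $\rho_f$ is
irreducible, the Brauer--Nesbitt theorem shows that they are isomorphic over
$\bar\Q_2$ if and only if their traces are equal.

A semisimple representation over a finite field can be realized over any
subfield containing the coefficients of its characteristic polynomials
(\cite[Lemme 6.13]{DS}). Apply this to the semisimplified reduction of
$\rho_f$. Together with the action on $\E[2]$, we get continuous
homomorphisms
\[
\tilde\rho_\E,\ \tilde\rho_f:G_K\to\GL_2(\F_2)\simeq S_3
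\]
whose traces are those of $\rho_\E$ and $\rho_f$ modulo $2$. An element of
$\GL_2(\F_2)$ has trace $1$ exactly when it has order $3$.

\section{Faltings--Serre's method by traces}

Let $G$ be a profinite group, and let $\rho_1,\rho_2:G\to\GL_2(\bar\Q_2)$ be
continuous representations. Throughout this section we assume that:
\begin{itemize}
\item both have determinant $d:G\to\Z_2^\times$;
\item their traces $t_1,t_2$ take values in $\Z_2$ and have the same
reduction $\bar t:G\to\F_2$.
\end{itemize}
Suppose that $t_1\neq t_2$. Let $2^r$ be the largest power of $2$ dividing
all values of $t_1-t_2$, and put
\[
\phi=\frac{t_1-t_2}{2^r}\bmod 2,\qquad
P=\{g\in G:\phi(xg)=\phi(x)\text{ for all }x\in G\}.
\]
Then $\phi:G\to\F_2$ is a nonzero continuous class function with
$\phi(1)=0$. Hence its group of periods $P$ is open and normal in $G$.

\begin{lemma}\label{key}
For all $x,g\in G$,
\begin{align}
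\phi(xg^2)&=\phi(x)+\phi(g)\,\bar t(xg)&&\text{if }\bar t(g)=0,\label{square}\\
\phi(xg^3)&=\phi(x)+\phi(g)\,\bar t(x)&&\text{if }\bar t(g)=1.\label{cube}
\end{align}
\end{lemma}

\begin{proof}
Multiply the Cayley--Hamilton identity for $\rho_i(g)$ by $\rho_i(x)$ and
take traces:
\begin{equation}\label{CH}
t_i(xg^2)=t_i(g)\,t_i(xg)-d(g)\,t_i(x).
\end{equation}
Subtracting these two equations, dividing by $2^r$ and reducing modulo $2$
gives
\[
\phi(xg^2)+\bar t(g)\,\phi(xg)+\phi(x)=\phi(g)\,\bar t(xg).
\]
If $\bar t(g)=0$, this is \eqref{square}. If $\bar t(g)=1$, add to it the
same equation with $xg$ in place of $x$. The result is
$\phi(xg^3)+\phi(x)=\phi(g)\bigl(\bar t(xg)+\bar t(xg^2)\bigr)$, and the last
factor equals $\bar t(x)$ by \eqref{CH}.
\end{proof}

\subsection{First case: the image is $S_3$}
Put $n(g)=2$ if $\bar t(g)=0$, and $n(g)=3$ if $\bar t(g)=1$. Assume that
$\bar t$ is the trace of a continuous surjection $G\to\GL_2(\F_2)$ with
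kernel $H$. Then $g^{n(g)}\in H$ for all $g$, and $n(g)$ is the order of $gH$
when $g\notin H$.

\begin{prop}\label{s3}
Let $\Sigma\subset G$ be such that no nonzero continuous homomorphism
$H\to\Z/2\Z$ vanishes on $\{g^{n(g)}:g\in\Sigma\}$. If $t_1=t_2$ on $\Sigma$,
then $t_1=t_2$.
\end{prop}

\begin{proof}
Suppose not. For $h\in H$ we have $\bar t(h)=0$ and
$\bar t(xh^3)=\bar t(xh)$, so two applications of \eqref{square} give
$h^4\in P$. Thus $H/(H\cap P)$ is a finite $2$-group. For $g\in\Sigma$ we
have $\phi(g)=0$, so $g^{n(g)}\in H\cap P$ by Lemma \ref{key}. By the
hypothesis on $\Sigma$, the $2$-group $H/(H\cap P)$ has no quotient of order
$2$. It is therefore trivial.

Now $g^{n(g)}\in H\subset P$ for every $g\in G$, and Lemma \ref{key} says
that the function $\phi(g)\,\bar t$ is zero. As $\bar t\neq0$, we get
$\phi=0$, a contradiction.
\end{proof}

\subsection{Second case: the traces are even}
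This is Livn\'e's criterion for representations with equal determinants.

\begin{prop}\label{even}
Assume that $\bar t=0$ and that $V=G/G^2$ is finite. Let $\Sigma\subset G$
have non-cubic image in $V$. If $t_1=t_2$ on $\Sigma$, then $t_1=t_2$.
\end{prop}

\begin{proof}
Suppose not. By \eqref{square}, $P$ contains all squares, so $\phi$ is a
nonzero function on $V$ vanishing at the origin and on the image of $\Sigma$.
This is already absurd if $\Sigma$ covers $V\setminus\{0\}$. In general, it
is enough to show that $\phi$ is a cubic form.

Take a basis $g_1,\dots,g_m$ of $V$ with coordinates $x_1,\dots,x_m$, and
write $\phi=\sum_Ic_I\prod_{i\in I}x_i$, where $I$ runs over the subsets of
$\{1,\dots,m\}$. Extend $\phi$ linearly to the group ring $\F_2[V]$, and put
$e_I=\prod_{i\in I}(1+g_i)$. Then $c_I=\phi(e_I)$ by M\"obius inversion.
Suppose that $c_I=1$, and let $A,B\subset I$. Since $(1+g_i)^2=0$, the value
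$\phi(e_Ae_{I\setminus B})$ is $0$ unless $A\subset B$, and it is $1$ if
$A=B$. These values form an invertible triangular matrix, so the bilinear
form $(u,v)\mapsto\phi(uv)$ on $\F_2[V]$ has rank at least $2^{|I|}$.

On the other hand, let $u,v$ run over representatives of $V$ in $G$. Each
matrix $(t_i(uv))_{u,v}$ has rank at most $4$, because
$t_i(uv)=\sum_{a,b=1}^2\rho_i(u)_{ab}\,\rho_i(v)_{ba}$. So the integral
matrix $\bigl(2^{-r}(t_1-t_2)(uv)\bigr)_{u,v}$ has rank at most $8$, and the
same holds for its reduction $(\phi(uv))_{u,v}$. Hence $|I|\leq3$. Finally,
$c_\emptyset=0$ and $x_i^2=x_i$ on $V$, so every monomial of $\phi$ can be
written with degree exactly $3$.
\end{proof}

\subsection{Third case: descent from a subgroup of index $3$}

\begin{prop}\label{c3}
Assume that $\rho_2$ is irreducible, and let $H$ be an open normal subgroup
of index $3$ in $G$. If $t_1=t_2$ on $H$, then $t_1=t_2$.
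\end{prop}

\begin{proof}
Let $\omega:G/H\to\bar\Q_2^\times$ have order $3$. Since $1+\omega+\omega^2$
vanishes outside $H$, the two representations
$\rho_i\otimes(1\oplus\omega\oplus\omega^2)$ have the same trace. So $\rho_2$
is a composition factor of some $\rho_1\otimes\omega^j$, and by dimension
$\rho_2\simeq\rho_1\otimes\omega^j$. Taking determinants gives
$\omega^{2j}=1$, hence $\omega^j=1$.
\end{proof}

\section{Proof of the Algorithm}\label{proof}

We begin with two facts common to all cases. First, by class field theory and
the bound for the conductor of a cyclic extension of prime degree
(\cite[Propositions 3.3.21 and 3.3.22]{Coh}),
\[
X_\ell(F)=\Hom\bigl(Cl(\mathcal O_F,\mathfrak m),\Z/\ell\Z\bigr),\qquad
\mathfrak m=\prod_{\q\text{ above }S}\q^{m(\q)},
\]
where $m(\q)=1$ for $\q\nmid\ell$, and
$m(\q)=\lfloor\ell\,e(\q|\ell)/(\ell-1)\rfloor+1$ for $\q\mid\ell$, with
$e(\q|\ell)$ the ramification index. So the conditions on our sets of primes
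can be tested, and a search through the primes finds these sets if they
exist.

Second, let $F/K$ be Galois. The Frobenius elements in $G_F$ at the primes
above $\p$ are the powers $g^k$, where $g$ runs over the Frobenius elements
in $G_K$ at $\p$ and $k$ is the order of $g$ in $\Gal(F/K)$. By Chebotarev's
theorem, every element of a finite quotient of $G_K$ is a Frobenius element.
To show that suitable primes exist, it is therefore enough to find suitable
elements of $G_K$.

If $\rho_\E\simeq\rho_f$, then all the checks succeed, because $a_\p(\E)$ is
odd exactly when $\p$ has inertial degree $3$ in $L$. In each case we now
show that the sets exist, and that success of the checks implies
$\Tr\rho_\E=\Tr\rho_f$.

\subsection{Residual image $S_3$}\label{proof-s3}

\emph{Existence.} The complement of a proper subgroup generates the group. So
a character of $G_K$ that vanishes on $G_{K_\E}\setminus G_L$ vanishes on
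$G_{K_\E}$ and lies in $\langle\varepsilon\rangle$. This gives the set in
step (1). A character of $G_{K_\E}$ that vanishes on $G_L$ lies in
$\langle\psi\rangle$, which gives the set in step (2).

For step (3), suppose that $\chi\in X_2(L)$ vanishes at $g^{n(g)}$ for all
$g\notin G_L$, where $n(g)$ is the order of $\tilde\rho_\E(g)$. Let
$h\in G_L$. If $n(g)=2$, then
\[
0=\chi((gh)^2)-\chi(g^2)=\chi(ghg^{-1})+\chi(h).
\]
As the transpositions generate $S_3$, the character $\chi$ is invariant under
conjugation by $G_K$. Taking $g$ with $n(g)=3$, we get
$0=\chi((gh)^3)-\chi(g^3)=3\chi(h)$. Hence $\chi=0$.

\smallskip
\emph{Traces modulo $2$.} By step (1), the character
$\sgn\circ\tilde\rho_f\in X_2(K)$ lies in $\langle\varepsilon\rangle$. So
$\tilde\rho_f$ maps $G_{K_\E}$ into $A_3\simeq\Z/3\Z$, and defines a
character $\psi'\in X_3(K_\E)$. This character is nonzero, as the set in step
(1) is nonempty. At a prime $\p$ of step (2), the element
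$\tilde\rho_f(\Frob_\p)$ has order at most $2$, so $\psi'$ vanishes at all
primes above $\p$. Hence $\psi'=\pm\psi$, and $\tilde\rho_\E$ and
$\tilde\rho_f$ have the same trace on $G_{K_\E}$.

If $g\notin G_{K_\E}$, conjugation by $g$ changes the sign of $\psi$, and so
that of $\psi'$. Thus neither $\tilde\rho_\E(g)$ nor $\tilde\rho_f(g)$
centralizes $A_3$. Both are transpositions, and have trace $0$.

\smallskip
\emph{Traces.} By step (3), Proposition \ref{s3} applies with $G=G_K$,
$H=G_L$, and $\Sigma$ the set of all Frobenius elements at the chosen primes.

\subsection{Residual image trivial or $C_2$}
The sets exist by Chebotarev's theorem, as no splitting condition is imposed.
Let $F$ be the fixed field of the kernel of $\sgn\circ\tilde\rho_f$. The
restriction of $\tilde\rho_f$ to $G_F$ is an element of $X_3(F)$. As before,
it vanishes above each prime at which $a_\p(f)$ is even, so it is zero by
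step (1). Hence the image of $\tilde\rho_f$ has order at most $2$, and both
traces are even. By step (2), Proposition \ref{even} applies with $G=G_K$.

\subsection{Residual image $C_3$}
The arguments of \S\ref{proof-s3} for its first two steps hold unchanged when
$K_\E=K$ and $\varepsilon=0$. They show that those sets exist and that the
traces agree modulo $2$. In particular, both traces are even on $G_L$. The
set in step (2) exists by Chebotarev's theorem over $L$. Proposition
\ref{even} gives $\Tr\rho_\E=\Tr\rho_f$ on $G_L$, and Proposition \ref{c3}
extends this to $G_K$.

\medskip
In all cases we obtain $\rho_\E\simeq\rho_f$, so $a_\p(\E)=a_\p(f)$ for all
$\p\notin S$. The Euler factors outside $S$ therefore agree. By Chebotarev
and Brauer--Nesbitt, the $p$-adic representations are isomorphic for all $p$.
This proves Theorem \ref{main}.\qed

\subsection{Comparison with the original steps}
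Let the residual image be $S_3$, and take $\sigma,\tau\in\Gal(L/K)$ of orders
$3$ and $2$. Steps (9)--(19) of \cite{DGP} compare traces on a set of primes
that detects the nonzero elements of the two subspaces
\[
U_1=\{\chi:\tau\chi=\sigma\chi=\chi\},\qquad
U_2=\{\chi:\tau\chi=\chi,\ \chi+\sigma\chi+\sigma^2\chi=0\}
\]
of $X_2(L)$. This is the detection condition of our step (3), so the
subspaces need not be computed.

\begin{lemma}\label{same}
A set of primes of $K$ that detects all nonzero elements of $U_1\cup U_2$
detects all nonzero elements of $X_2(L)$.
\end{lemma}

\begin{proof}
The undetected characters form a subspace stable under $\Gal(L/K)$. If it is
nonzero, the involution $\tau$ fixes some $\chi\neq0$ in it. Then
$\chi+\sigma\chi+\sigma^2\chi$ is an undetected element of $U_1$, so it is
zero. But then $\chi\in U_2$, a contradiction.
\end{proof}

\begin{remark}
An Euler factor is determined by $a_\p$ and by whether $\p$ divides the
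conductor or level. The last step of \cite{DGP} compares only the $a_\p$ for
$\p\in S$. The other comparison can be read from the input, and in fact it is
automatic once $\rho_\E\simeq\rho_f$. Indeed, by \cite[Theorem 1.1]{Mok}, for
$\p\nmid p$ the Weil--Deligne representation of $\rho_{f,p}$ at $\p$ matches
the Langlands parameter of the local component $\pi_\p$ of $f$ up to
semisimplification, and up to Frobenius semisimplification if $\pi_\p$ is not
a twist of the Steinberg representation. So if $\p\nmid\n(f)$, then
$\rho_{f,p}$ is unramified at $\p$, and $\E$ has good reduction by the
N\'eron--Ogg--Shafarevich criterion. Conversely, if $\E$ has good reduction,
its two Frobenius eigenvalues have the same absolute value. Then $\pi_\p$ is
not a twist of Steinberg, and so it is unramified.
\end{remark}

\section{Example}\label{example}

We show that primes which split completely in $L$ cannot be admitted in step
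(3) of \S\ref{alg-s3}, nor in steps (14) and (18) of \cite{DGP}. Take
$K=\Q(\sqrt{-2})$ and
\[
\E:y^2=x^3-x+3.
\]
The cubic is irreducible over $\Q$, hence over $K$, and its discriminant
$-239$ is not a square in $K$. So the residual image is $S_3$. The
$j$-invariant is not integral, so there is no complex multiplication. Let $f$
be the base change to $K$ (\cite{Lan}) of the newform attached (\cite{BCDT})
to the quadratic twist of $\E/\Q$ by $-1$. Then $S$ consists of the primes
above $2$ and $239$. For $\p\notin S$ we have
$a_\p(f)=\lambda(\p)a_\p(\E)$, where $\lambda:G_K\to\{\pm1\}$ is the
character of $K(i)/K$. In particular, all the parity checks succeed.

Let $\p_3=(1+\sqrt{-2})$. Modulo $\p_3$ the cubic is $x(x-1)(x+1)$, so $\p_3$
splits completely in $L$ and $a_{\p_3}(\E)=a_{\p_3}(f)=0$. Since $-1$ is not
a square in $\F_3$, the prime $\p_3$ detects the character of $L(i)/L$. Every
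other nonzero element of $X_2(L)$ is nonzero on $G_{L(i)}$. It is therefore
detected by a prime that splits completely in $L(i)$, and at such a prime
$a_\p(f)=a_\p(\E)$.

We thus have a set of primes that detects all nonzero elements of $X_2(L)$
and on which the traces agree. However, let $\p_{11}=(3+\sqrt{-2})$. The
cubic has no root in $\F_{11}$, so $a_{\p_{11}}(\E)$ is odd, while
$\lambda(\p_{11})=-1$. Hence $a_{\p_{11}}(f)\neq a_{\p_{11}}(\E)$, and the
two representations are not isomorphic.

\end{document}
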